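\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\model}{\mathcal{M}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\T}{\intercal}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cond}{\phi^{\mathrm{cond}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Reg}{Reg}

\title{On Exact and Optimal Testing of\\ Marginal versus Conditional Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the choice between $X_1\indep X_2$ and $X_1\indep X_2\mid X_3$ from Gaussian data, when reporting both models is allowed. For scalar $X_3$, Guo and Richardson gave a rule whose error is controlled asymptotically, uniformly in the signal strength. We give a closed-form rule whose error is at most $\alpha$ at every covariance matrix, for $X_3$ of any dimension $q$ and for every sample size $n\ge q+2$. It uses Fisher's $z$-test with a data-dependent centre. Near the singularity where the two models are tangent, the rule is asymptotically most powerful among all valid rules. Elsewhere it is most powerful among rules that follow the likelihood and are based on similar tests. We show that no valid rule is most powerful in every regime. As $\alpha\to0$, the smallest possible worst-case loss of power is of order $z_\alpha^{-3}$, where $z_\alpha$ is the normal critical value. Our rule attains this order, while the envelope and interval rules lose at least order $z_\alpha^{-1}$.
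\end{abstract}

\section{Introduction}

Learning a directed acyclic graph requires deciding, for each unshielded triple, whether its middle vertex is a collider \citep{spirtes}. This amounts to choosing between two conditioning sets for the same pair of variables. The two resulting models are non-nested in the sense of \citet{cox}. They intersect, and at some points of the intersection they are tangent, which makes the choice hard when the signal is weak \citep{evans}.

\citet{gr} studied the trivariate Gaussian case. They showed that the limit law of the likelihood ratio depends on local parameters that cannot be estimated, and calibrated the statistic against the envelope of all these laws. Their main theorem says that the resulting \emph{adaptive rule} has asymptotic error at most $\alpha$ along every convergent sequence of covariance matrices. Its power was assessed by simulation. An older alternative is \emph{interval selection}, adapted from \citet{dp}, which tests each model with a two-sided correlation test. It is valid in finite samples if exact quantiles are used, but it has less power. More recently, \citet{eb} have used local geometry to study confidence sets of causal models, and \citet{jahn} have shown how to turn valid $p$-values into error guarantees for a whole graph. We know of no rule for the present problem that is proved to be optimal, nor of a finite-sample guarantee for a rule that uses the direction in which the other model lies.

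\subsection*{Contributions}
Firstly, we replace the asymptotic guarantee by one that holds at every sample size and for conditioning sets of any size (Theorem~\ref{thm:exact}). Secondly, we find the asymptotic power of our rule and show that it is optimal among all valid rules in the weak-weak regime, and within a natural class in the weak-strong regime (Theorem~\ref{thm:optimal}). Thirdly, we show that a rule that is optimal among all valid rules in all regimes does not exist, and that ours comes as close as possible up to a constant factor as $\alpha\to0$ (Theorem~\ref{thm:regret}).

The three-way decision and the two regimes are due to \citet{gr}. Calibrating a likelihood ratio conditionally is the idea of \citet{moreira} in instrumental variable regression, and our treatment of similar tests follows \citet{ams}. We bound the power of arbitrary tests through mixtures over the null, as in \citet{emw}. The main new difficulty is that marginal independence is a curved exponential family, with no sufficient statistic to condition on. We use the statistic suggested by the duality between covariance and concentration models \citep{kauermann}. It is not independent of the test statistic, but we prove that the dependence can only reduce the error.

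\subsection*{Notation}
$\Phi$ and $\varphi$ are the standard normal distribution function and density, $\bar\Phi=1-\Phi$, and $z=z_\alpha=\bar\Phi^{-1}(\alpha)$. $\mathcal W_d(m,\Sigma)$ is the Wishart law. $R(r)$ is the $2\times2$ correlation matrix with off-diagonal entry $r$. We write $\Rightarrow$ for convergence in law, $\vee$ and $\wedge$ for maximum and minimum, and $\lesssim$ for an inequality up to a constant factor.

\subsection*{Setup}
We observe $n\ge q+2$ independent copies of $(X_1,X_2,X_3)\sim\N(0,\Sigma)$, where $X_1,X_2$ are scalar, $X_3\in\mathbb R^q$ and $\Sigma$ is positive definite. The models are
\[
\model_0:\ X_1\indep X_2\quad(\rho_{12}=0),\qquad\qquad \model_1:\ X_1\indep X_2\mid X_3\quad(\rho_{12\cdot3}=0).
\]
A \emph{rule} $\phi_n$ takes values in $\{\model_0,\model_1,\model_0\cup\model_1\}$. Under $\model_i$, its error is $\Pr(\phi_n=\model_{1-i})$ and its power is $\Pr(\phi_n=\model_i)$. A sequence of rules is \emph{valid} if its error has $\limsup$ at most $\alpha$ along every sequence $\Sigma_n\in\model_i\setminus\model_{1-i}$ with a positive definite limit, for $i=0,1$. This is the guarantee of \citet{gr}.

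An unknown mean and common conditioning variables can be regressed out. If this uses $d$ regressors, everything below holds with $n-d$ in place of $n$. Thus any two nested conditioning sets are covered.

\subsection*{Organization}
Section~\ref{sec:lr} derives two $p$-values from the likelihood ratio. Section~\ref{sec:comparison} proves the inequality behind their validity, and Section~\ref{sec:procedure} gives the rule and its error guarantee. Sections~\ref{sec:local} and~\ref{sec:optimal} treat power. A data example and a discussion follow.

\section{Likelihood ratio and conditional $p$-values}\label{sec:lr}

Let $W$ be the $2\times2$ scatter matrix of $(X_1,X_2)$, and $\tilde W$ the residual scatter matrix after regression on $X_3$. Their correlations $r_0$ and $r_1$ estimate $\rho_{12}$ and $\rho_{12\cdot3}$. Twice the log-likelihood ratio of $\model_i$ against the saturated model is $n\log(1-r_i^2)$. Hence that of $\model_0$ against $\model_1$ is
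\[
\lambda_n=n\log\frac{1-r_0^2}{1-r_1^2}.
\]
Let $\hat B\in\mathbb R^{2\times q}$ and $S\in\mathbb R^{q\times q}$ be the coefficients and the residual scatter matrix in the regression of $X_3$ on $(X_1,X_2)$. Block inversion gives $\tilde W^{-1}=W^{-1}+\hat BS^{-1}\hat B^\T$. Define positive semidefinite matrices $T$ and $K$ by
\[
T_{jk}=\frac{(\hat BS^{-1}\hat B^\T)_{jk}}{\{(W^{-1})_{jj}(W^{-1})_{kk}\}^{1/2}},\qquad
K_{jk}=\frac{(W-\tilde W)_{jk}}{(\tilde W_{jj}\tilde W_{kk})^{1/2}}.
\]
Up to diagonal scaling, $\tilde W^{-1}$ is $R(-r_0)+T$ and $W$ is $R(r_1)+K$. Therefore
\begin{equation}\label{eq:r}
r_1=\frac{r_0-T_{12}}{\{(1+T_{11})(1+T_{22})\}^{1/2}},\qquad
r_0=\frac{r_1+K_{12}}{\{(1+K_{11})(1+K_{22})\}^{1/2}},
\end{equation}
and so
\begin{align*}
(1+T_{11})(1+T_{22})\,e^{-\lambda_n/n}&=1+\frac{\tr T+\det T+2T_{12}r_0}{1-r_0^2},\\
(1+K_{11})(1+K_{22})\,e^{\lambda_n/n}&=1+\frac{\tr K+\det K-2K_{12}r_1}{1-r_1^2}.
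\end{align*}
With $T$ or $K$ held fixed, the evidence against $\model_i$ is thus an increasing function of $(1+\kappa r_i)/(1-r_i^2)$ for a suitable $\kappa$. The difference between the values of this ratio at $r$ and $r'$ has the sign of $(r-r')\{r+r'+\kappa(1+rr')\}$. By the addition formula for $\tanh$, the ratio is an increasing function of $|\artanh r_i+\frac12\artanh\kappa|$.

This leads us to set
\begin{equation}\label{eq:kappa}
\kappa_0=\frac{2T_{12}}{\tr T+(1-r_0^2)\det T},\qquad \kappa_1=\frac{-2K_{12}}{\tr K+\det K},
\end{equation}
and $\zeta_i=\artanh r_i$, $s_i=\frac12\artanh\kappa_i$. Almost surely $|\kappa_i|<1$. The factor $1-r_0^2$ in \eqref{eq:kappa} is our only departure from the likelihood ratio. It is used in the proof of validity, and it has no effect when $q=1$, since then $\det T=0$.

Under $\model_i$, the law of $\zeta_i$ is symmetric, with survival function
\[
\bar F_i(x)=\Pr(t_{\nu_i}>\sqrt{\nu_i}\,\sinh x),\qquad \nu_0=n-1,\quad\nu_1=n-q-1,
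\]
where $t_\nu$ is a Student variable. Our $p$-values are the tail probabilities of $|\zeta_i+s_i|$ with $s_i$ treated as a constant:
\begin{equation}\label{eq:p}
p_i=\bar F_i(|\zeta_i+s_i|-s_i)+\bar F_i(|\zeta_i+s_i|+s_i),\qquad i=0,1.
\end{equation}
The test is two-sided when $s_i=0$ and becomes one-sided as $|s_i|$ grows.

\begin{remark}
For $q=1$, $\tanh s_0$ is the ratio of the two $t$-statistics in the regression of $X_3$ on $(X_1,X_2)$, with the one of larger modulus in the denominator. Likewise $-\tanh s_1$ is this ratio for the two simple regressions of $X_3$ on $X_1$ and on $X_2$.
\end{remark}

\section{A comparison inequality}\label{sec:comparison}

Let $\xi,\eta\in\mathbb R^q$ be jointly Gaussian with fixed means, identity covariance matrices and cross-covariance $\tau I_q$. Let $S\sim\mathcal W_q(n-2,I)$ be independent of them. Put
\[
V=(\xi,\eta)^\T S^{-1}(\xi,\eta)\in\mathbb R^{2\times2},\qquad J(\tau,\beta)=\Pr(V_{12}+\beta\det V\ge0).
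\]
For $q=1$ the next lemma is a case of the inequality of \citet{slepian}.

\begin{lemma}\label{lem:J}
For $|\tau|<1$, the variable $V_{12}+\beta\det V$ has no atom at zero. If $\beta(\cdot)$ is continuously differentiable on $[\tau_0,\tau_1]\subset(-1,1)$ and $\beta'\ge\frac52\beta^2$, then $J(\tau_0,\beta(\tau_0))\le J(\tau_1,\beta(\tau_1))$.
\end{lemma}

\begin{proof}
Let $L=\sum_j\partial_{\xi_j}\partial_{\eta_j}$. The derivative in $\tau$ of the density of $(\xi,\eta)$ is $L$ applied to that density \citep{plackett}. If $q=1$, then $J=\Pr(\xi\eta\ge0)$, and $\partial_\tau J$ is twice the density at the origin. This proves the lemma in that case. Now let $q\ge2$ and $k=(n-q)/2\ge1$.

\emph{Step 1: integrating out $S$.} Let $\Gamma$ be the Gram matrix of $\xi$ and $\eta$, which is almost surely invertible. Given $(\xi,\eta)$, we have $V^{-1}\sim\mathcal W_2(2k,\Gamma^{-1})$ \citep[Theorem 3.2.11]{muirhead}. The event defining $J$ is $(V^{-1})_{12}\le\beta$. Write
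\[
w=|\xi||\eta|,\qquad c=\xi^\T\eta/w,\qquad a=w(1+c),\qquad b=w(1-c).
\]
The conditional moment generating function of $(V^{-1})_{12}$ at $t$ is
\[
\left\{\frac{w^2-(wc)^2}{w^2-(wc-t)^2}\right\}^{k}=(1-t/a)^{-k}(1+t/b)^{-k}.
\]
So $(V^{-1})_{12}$ is distributed as $G_a-G_b$, for independent gamma variables with shape $k$, rates $a$ and $b$, and densities $f_a$ and $f_b$. In particular it has no atoms, and
\[
J(\tau,\beta)=\E H(a,b,\beta),\qquad H(a,b,\beta)=\Pr(G_a-G_b\le\beta).
\]

\emph{Step 2: a pointwise inequality.} Direct differentiation gives
\[
\nabla_\xi a\cdot\nabla_\eta a=2a,\qquad \nabla_\xi b\cdot\nabla_\eta b=-2b,\qquad \nabla_\xi a\cdot\nabla_\eta b=\nabla_\xi b\cdot\nabla_\eta a=0,
\]
and $La=c+q$, $Lb=c-q$. Hence
\begin{equation}\label{eq:LH}
LH=2aH_{aa}-2bH_{bb}+(q+c)H_a-(q-c)H_b.
\end{equation}
Let $\langle g\rangle=\int g(x,y)f_a(x)f_b(y)\dd y$, the integral being over the half-line $x=y+\beta$, $x,y>0$. Then
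\begin{gather*}
H_\beta=\langle1\rangle,\qquad aH_a=\langle x\rangle,\qquad bH_b=-\langle y\rangle,\\
aH_{aa}=\langle(k-1)x/a-x^2\rangle,\qquad bH_{bb}=-\langle(k-1)y/b-y^2\rangle.
\end{gather*}
Since $2k+q=n$ and $x-y=\beta$,
\[
LH+2\beta^2H_\beta=\bigl\langle(n-2+c)x/a+(n-2-c)y/b-4xy\bigr\rangle.
\]
The derivative of $x^ky^ke^{-ax-by}$ along the half-line integrates to zero, which gives $2w\langle xy\rangle=k\langle x+y\rangle$. Substituting this, and writing $\bar s=\langle x+y\rangle/\langle1\rangle$, we get
\begin{equation}\label{eq:key}
w\,(LH+2\beta^2H_\beta)=(q-2)\Bigl\langle\frac{x}{1+c}+\frac{y}{1-c}\Bigr\rangle+(2k-1)\,\frac{c(c\bar s-\beta)}{1-c^2}\,H_\beta.
\end{equation}
The first term on the right is non-negative. Next, $\bar s$ is the mean of the density proportional to $(s^2-\beta^2)^{k-1}e^{-ws}$ on $s>|\beta|$, so $\bar s\ge|\beta|$. The ratio of this density to the gamma density with shape $2k-1$ and rate $w$ is non-decreasing, so also $\bar s\ge(2k-1)/w$. Finally,
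\[
2\bar sc(c\bar s-\beta)+\beta^2(1-c^2)=(c\bar s-\beta)^2+c^2(\bar s^2-\beta^2)\ge0.
\]
The last term of \eqref{eq:key} is therefore at least $-(2k-1)\beta^2H_\beta/(2\bar s)\ge-w\beta^2H_\beta/2$. We conclude that
\begin{equation}\label{eq:pointwise}
LH+\tfrac52\beta^2H_\beta\ge0.
\end{equation}

\emph{Step 3: integrating in $\tau$.} For $\epsilon>0$, the function $H^\epsilon=H(a+\epsilon,b+\epsilon,\beta)$ has bounded first and second derivatives in $(a,b)$. Integrating by parts once in $\xi$ and once in $\eta$ gives
\begin{equation}\label{eq:path}
\bigl[\E H^\epsilon\bigr]_{\tau_0}^{\tau_1}=\int_{\tau_0}^{\tau_1}\E\bigl(LH^\epsilon+\beta'H^\epsilon_\beta\bigr)\dd\tau.
\end{equation}
Here $LH^\epsilon$ is \eqref{eq:LH} with the derivatives evaluated at $(a+\epsilon,b+\epsilon)$.

To let $\epsilon\to0$, put $u=a(\beta+G_b)$ and note that $aH_a=\E[uf_1(u)]$ and $a^2H_{aa}=\E[u^2f_1'(u)]$. As $k\ge1$, both integrands are $\lesssim1\wedge|u|$ in modulus. Thus
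\[
|H_a|+a|H_{aa}|\lesssim a^{-1}\wedge(|\beta|+k/b)\lesssim|\beta|+1/w,
\]
because $a\vee b\ge w$. The same bound holds for the derivatives in $b$, and $0\le H_\beta\le a$. For $\epsilon\le1$ the integrand in \eqref{eq:path} is therefore dominated by a multiple of $1+w+1/w$. This is integrable, uniformly in $\tau\in[\tau_0,\tau_1]$, since $q\ge2$. By dominated convergence \eqref{eq:path} holds with $\epsilon=0$, and its right side is then non-negative by \eqref{eq:pointwise}.
\end{proof}

The lemma lets us compare the laws of $\kappa_0$ at two different values of $r_0$.

\begin{proposition}\label{prop:swap}
Let $\Sigma\in\model_0$, $-1<r_-<r_+<1$ and $\theta=(r_++r_-)/(1+r_+r_-)$. Then
\[
\Pr(\kappa_0\ge-\theta\mid r_0=r_+)+\Pr(\kappa_0\le-\theta\mid r_0=r_-)\le1.
\]
\end{proposition}

\begin{proof}
The matrix $T$ is invariant under invertible linear maps of $X_3$. So we may assume $X_3=b_1X_1+b_2X_2+\N(0,I_q)$. Under $\model_0$, $r_0$ is independent of $(W_{11},W_{22})$. We condition on the latter throughout, and put $m_j=\sqrt{W_{jj}}\,b_j$.

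Let $t_j\in\mathbb R^q$ be the $j$th row of $\hat B$ divided by $\{(W^{-1})_{jj}\}^{1/2}$, so that $T_{jk}=t_j^\T S^{-1}t_k$. Given $r_0=r$, we have $t_j\sim\N(\sqrt{1-r^2}\,m_j,I_q)$ with cross-covariance $-rI_q$, and $S\sim\mathcal W_q(n-2,I)$ is independent of $(t_1,t_2)$.

Let $(r,r')$ be $(r_+,r_-)$ or $(r_-,r_+)$. We have the identities
\[
1-\theta r=\frac{1-r^2}{1+rr'},\qquad \frac{\theta-r}{1-\theta r}=r',\qquad 1-\theta^2=\frac{(1-r^2)(1-r'^2)}{(1+rr')^2}.
\]
Write $\theta=\sin2\vartheta$ and define
\[
\xi=\frac{t_1\cos\vartheta+t_2\sin\vartheta}{\sqrt{1-\theta r}},\qquad \eta=\frac{t_1\sin\vartheta+t_2\cos\vartheta}{\sqrt{1-\theta r}}.
\]
Given $r_0=r$, these vectors have identity covariance matrices and cross-covariance $r'I_q$. Their means are $\sqrt{1+rr'}$ times $m_1\cos\vartheta+m_2\sin\vartheta$ and $m_1\sin\vartheta+m_2\cos\vartheta$. The point of the construction is that these means do not change when $r$ and $r'$ are exchanged.

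With $V$ as above,
\[
2T_{12}+\theta\tr T=2(1-\theta r)V_{12},\qquad \det T=\frac{(1-\theta r)^2}{1-\theta^2}\det V.
\]
So $\kappa_0+\theta$ has the sign of $V_{12}+\beta\det V$, where $\beta=\frac12(r+r')(1-r^2)/(1-r'^2)$. Let $\beta_-$ be this value when $r'=r_-$, and $\beta_+$ its value when $r'=r_+$. As there is no atom, the claim is that $J(r_-,\beta_-)\le J(r_+,\beta_+)$.

If $r_++r_-=0$, apply Lemma~\ref{lem:J} with $\beta\equiv0$. Otherwise $\beta_-$ and $\beta_+$ have the same sign, and
\[
\frac1{\beta_-}-\frac1{\beta_+}=2(r_+-r_-)\Bigl(\frac1{1-r_+^2}+\frac1{1-r_-^2}\Bigr)\ge4(r_+-r_-).
\]
Let $1/\beta(\tau)$ be linear on $[r_-,r_+]$, with $\beta(r_\pm)=\beta_\pm$. Then $\beta'\ge4\beta^2$, and Lemma~\ref{lem:J} applies.
\end{proof}

\section{Model selection procedure}\label{sec:procedure}

The \emph{conditional rule} selects the more likely model when the other one is rejected:
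\[
\cond_n=\begin{cases}
\model_0,&\lambda_n>0\text{ and }p_1\le\alpha,\\
\model_1,&\lambda_n<0\text{ and }p_0\le\alpha,\\
\model_0\cup\model_1,&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:exact}
For every $q\ge1$, $n\ge q+2$, $\alpha\in(0,1)$ and $i\in\{0,1\}$,
\[
\sup_{\Sigma\in\model_i}\Pr(p_i\le\alpha)=\alpha.
\]
In particular, $\Pr(\cond_n=\model_{1-i})\le\alpha$ for every $\Sigma\in\model_i$.
\end{theorem}

\begin{proof}
Under $\model_1$, $\tilde W$ is Wishart with $n-q$ degrees of freedom and a diagonal scale matrix, and it is independent of $W-\tilde W$. Its correlation $r_1$ is independent of its diagonal. Hence $\zeta_1$ is independent of $K$, and $p_1$ is exactly uniform.

Now let $\Sigma\in\model_0$. For $u\in(0,\alpha)$, let $\zeta_+(u)$ be the point with null upper tail probability $u$. Let $\zeta_-(u)<\zeta_+(u)$ be the point with null lower tail probability $\alpha-u$. Put
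\[
r_\pm(u)=\tanh\zeta_\pm(u),\qquad\theta(u)=\tanh\{\zeta_+(u)+\zeta_-(u)\},
\]
so that $\theta(u)$ and $r_\pm(u)$ are related as in Proposition~\ref{prop:swap}.

By \eqref{eq:p}, $p_0$ is the null probability outside the interval with endpoints $\zeta_0$ and $-2s_0-\zeta_0$. Suppose $p_0\le\alpha$. If $\zeta_0$ is the upper endpoint, then $\zeta_0=\zeta_+(u)$ for some $u$ and $-2s_0-\zeta_0\le\zeta_-(u)$, that is, $\kappa_0\ge-\theta(u)$. If it is the lower endpoint, then $\zeta_0=\zeta_-(u)$ for some $u$ and $\kappa_0\le-\theta(u)$. The tail probabilities of $\zeta_0$ are uniformly distributed. Therefore
\[
\Pr(p_0\le\alpha)\le\int_0^\alpha\Bigl\{\Pr\bigl(\kappa_0\ge-\theta(u)\mid r_0=r_+(u)\bigr)+\Pr\bigl(\kappa_0\le-\theta(u)\mid r_0=r_-(u)\bigr)\Bigr\}\dd u\le\alpha
\]
by Proposition~\ref{prop:swap}.

To see that $\alpha$ is the supremum, take $b_1=0$ and $|b_2|\to\infty$ in the proof of that proposition. Then $|\kappa_0|\le2(T_{11}/T_{22})^{1/2}\to0$ in probability, and $p_0$ converges to the uniform variable $2\bar F_0(|\zeta_0|)$.
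\end{proof}

\begin{remark}
Envelope quantiles give no such guarantee. Take $q=1$, $n=3$, $X_1\indep(X_2,X_3)$ and $\rho_{23}\to1$. In the limit $r_0$ is uniform and $r_1$ is the cosine of an independent uniform angle, so $\Pr(\lambda_n>x)\ge\frac12e^{-x/6}$ for $x>0$. At $x=3.19$, the largest threshold tabulated by \citet{gr} for $\alpha=0.05$, this exceeds $0.29$. By continuity the error exceeds $0.29$ at some points of $\model_1\setminus\model_0$.
\end{remark}

\section{Local asymptotics}\label{sec:local}

From now on $\alpha<1/2$ and $q$ is fixed. Let $\Sigma_n\to\Sigma^\ast$, positive definite, and put $h_n=\sqrt n(\rho_{12,n},\rho_{12\cdot3,n})$. By the delta method, $\sqrt n(r_0,r_1)-h_n=O_p(1)$.

If $h_n\to h=(h_0,h_1)\in\mathbb R^2$, then $\Sigma^\ast\in\model_0\cap\model_1$. Let $R_j$ be the multiple correlation of $X_j$ with $X_3$ under $\Sigma^\ast$, and define $\omega\in(0,1]$ and $\rho\in[0,1)$ by
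\[
\omega^2=1-\rho^2=(1-R_1^2)(1-R_2^2).
\]
The influence functions of $r_0$ and $r_1$ at $\Sigma^\ast$ are the standardized products $X_1X_2$ and $e_1e_2$, where $e_j=X_j-\E(X_j\mid X_3)$. By Isserlis' formula their correlation is $\omega$. Thus
\begin{equation}\label{eq:clt}
\sqrt n(r_0,r_1)\Rightarrow(Z_0,Z_1)\sim\N(h,R(\omega)).
\end{equation}
Following \citet{gr}, we call $\rho=0$ the \emph{weak-weak} regime and $\rho>0$ the \emph{weak-strong} regime. For $q=1$, $\rho$ is the modulus of their strong edge.

\subsection{The power of the conditional rule}

For $u\in\mathbb R$, define $c(u)$ by $\bar\Phi(c(u)-u)+\bar\Phi(c(u)+u)=\alpha$. Note that $c(u)>|u|+z$. For $\rho>0$ put $v=\omega^2/\rho^2$.

\begin{proposition}\label{prop:power}
Let $\Sigma_n\in\model_{1-i}$ converge to a positive definite limit, and let $|h_n|\to\delta\in(0,\infty]$. If $\delta=\infty$, the power of $\cond_n$ tends to one. Otherwise it tends to
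\[
\Pi(\rho,\delta)=\begin{cases}
\Phi\{(\delta-z)\wedge(\delta/2)\},&\rho=0,\\
\Pr\{|Z+U|>c(U)\vee(|U|/\omega)\},&\rho>0,
\end{cases}
\]
where $Z\sim\N(\delta,1)$ and $U\sim\N(v\delta,v)$ are independent.
\end{proposition}

\begin{proof}
We take $i=0$. The other case is the same with $K$ in place of $T$. Changing the sign of $X_1$ if necessary, we may assume $\rho_{12,n}>0$. By \eqref{eq:r},
\[
T_{12}=r_0-r_1\{(1+T_{11})(1+T_{22})\}^{1/2}.
\]
If $\delta=\infty$, then $\sqrt nr_0\to\infty$ while $\sqrt nr_1=O_p(1)$. With probability tending to one, $\lambda_n<0$ and $s_0>0$, and then $p_0\le2\bar F_0(\zeta_0)\to0$.

Let $\delta<\infty$. In probability $T$ tends to the diagonal matrix with $1+T_{jj}=(1-R_j^2)^{-1}$. So $\sqrt nT_{12}\Rightarrow Z_0-Z_1/\omega$, and the denominator of $\kappa_0$ tends to $\omega^{-2}-1$.

If $\rho=0$, then $Z_1=Z_0-\delta$ and $\sqrt ns_0\to+\infty$, so $p_0\Rightarrow\bar\Phi(Z_0)$. In the limit, $\lambda_n<0$ becomes $Z_0>\delta/2$. This gives the first formula.

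If $\rho>0$, then $\sqrt n(\zeta_0,s_0)\Rightarrow(Z,U)$, where
\begin{equation}\label{eq:ZU}
Z=Z_i,\qquad U=v(Z_i-Z_{1-i}/\omega).
\end{equation}
These variables are independent, with the stated laws. In the limit, $p_0\le\alpha$ becomes $|Z+U|\ge c(U)$. Moreover
\[
Z_i^2-Z_{1-i}^2=\rho^2\{(Z+U)^2-U^2/\omega^2\},
\]
so $\lambda_n<0$ becomes $|Z+U|>|U|/\omega$.
\end{proof}

\subsection{Limit experiments}\label{sec:limit}

Fix $\Sigma^\ast\in\model_0\cap\model_1$ with $\rho>0$. Tilt $\N(0,\Sigma^\ast)$ exponentially by the two influence functions. As these are quadratic forms, we obtain a two-parameter family of centred Gaussian laws. The derivative of $(\rho_{12},\rho_{12\cdot3})$ with respect to the tilt is $R(\omega)$, which is invertible. So for each $h\in\mathbb R^2$ and large $n$, the family has a member $\Sigma_{n,h}$ near $\Sigma^\ast$ with $h_n=h$ exactly. It lies in $\model_i$ if and only if $h_i=0$.

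This family is locally asymptotically normal, with central sequence $R(\omega)^{-1}\sqrt n(r_0,r_1)^\T$. Its limit experiment is \eqref{eq:clt}. There a rule is a pair of tests $(\psi_0,\psi_1)$ with $\psi_0+\psi_1\le1$, where $\psi_i$ is the probability of selecting $\model_{1-i}$. It is valid if $\E_h\psi_i\le\alpha$ whenever $h_i=0$. Put $G_i=\{|Z_i|>|Z_{1-i}|\}$.

\begin{lemma}\label{lem:transfer}
\emph{(a)} Every valid sequence of rules has a subsequence along which, for all $h$, its selection probabilities under $\Sigma_{n,h}$ converge to those of a valid rule in the limit experiment.

\emph{(b)} Conversely, every valid, non-randomized, almost everywhere continuous rule in the limit experiment with $\psi_i\le\I_{G_i}$ is the limit of a valid sequence.
\end{lemma}

\begin{proof}
(a) Under $h=0$, choose a subsequence along which the selection indicators and $\sqrt n(r_0,r_1)$ converge jointly. Let $\psi_i$ be the conditional expectations of the limiting indicators given $(Z_0,Z_1)$. Le Cam's third lemma \citep[Theorem 6.6]{vdv} gives convergence for every $h$. Validity is inherited for $h\ne0$, and holds at $h=0$ by continuity.

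(b) Let $\hat\rho$ be the plug-in estimate of $\rho$. Apply the limit rule to $\sqrt n(r_0,r_1)$ if $|\hat\rho-\rho|\le n^{-1/4}$, and report $\model_0\cup\model_1$ otherwise. This has the required limit under $\Sigma_{n,h}$. To check validity along a convergent sequence in $\model_i$, pass to a subsequence on which $h_n$ converges or $|h_n|\to\infty$. If $|h_n|\to\infty$, the error vanishes because $\psi_i\le\I_{G_i}$. If $h_n$ converges and the limiting covariance has a different value of $\rho$, the rule reports both models with probability tending to one. In the remaining case \eqref{eq:clt} applies.
\end{proof}

We study the test of $\model_i$ in the coordinates \eqref{eq:ZU}. The null laws and the alternatives are
\[
P_t=\N(0,1)\otimes\N(vt,v),\quad t\in\mathbb R,\qquad\qquad Q_\delta=\N(\delta,1)\otimes\N(v\delta,v).
\]
The sign of $\delta$ reverses with the sign of $X_1$, so we average over it. Write $\bar P_t=(P_t+P_{-t})/2$ and $\bar Q_\delta=(Q_\delta+Q_{-\delta})/2$, and let $b_\psi(\delta)$ be the expectation of a test $\psi$ under $\bar Q_\delta$. Then
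\begin{equation}\label{eq:Lambda}
\Lambda_\delta:=\frac{\mathrm d\bar Q_\delta}{\mathrm d\bar P_\delta}=e^{-\delta^2/2}\,\frac{\cosh\{\delta(Z+U)\}}{\cosh(\delta U)}.
\end{equation}
The limit of our test is $\psi^\ast=\I\{|Z+U|>c(U)\}$. For every $\delta>0$,
\[
\psi^\ast=\I\{\Lambda_\delta>\ell_\delta(U)\},\qquad \ell_\delta(u)=e^{-\delta^2/2}\,\frac{\cosh\{\delta c(u)\}}{\cosh(\delta u)}.
\]

\section{Optimal power}\label{sec:optimal}

We compare sequences of rules on two kinds of \emph{local problem}, each with a separation $\delta\in(0,\infty)$.
\begin{description}
\item[Weak-weak.] A pair of sequences $\Sigma_n^{(0)}\in\model_0$ and $\Sigma_n^{(1)}\in\model_1$ that differ only in $\sigma_{12}$, converge to a limit with $\rho=0$, and have $|h_n|\to\delta$. For $q=1$ these are the pairs of \citet{gr}, with $\sqrt n|\rho_{13,n}\rho_{23,n}|\to\delta$.
\item[Weak-strong.] The four sequences $\Sigma_{n,h}$ with $h=(\pm\delta,0)$ and $h=(0,\pm\delta)$, for some $\Sigma^\ast$ with $\rho>0$.
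\end{description}
The \emph{power on a local problem} is the $\liminf$ of the average power over its two or four sequences. For $\cond$ it equals $\Pi(\rho,\delta)$.

\subsection{Most powerful rules}

Call a sequence of tests of $\model_i$ \emph{similar} at $\Sigma^\ast$ if its rejection probability under $\Sigma_{n,h}$ tends to $\alpha$ whenever $h_i=0$. The tests $\I\{p_i\le\alpha\}$ are similar by the computation in Proposition~\ref{prop:power}, and so are the usual two-sided tests.

\begin{theorem}\label{thm:optimal}
\emph{(i)} On every weak-weak problem, no valid sequence of rules has greater power than $\cond$.

\emph{(ii)} On every weak-strong problem, $\cond$ has the greatest power among rules that select $\model_{1-i}$ only when it has the larger likelihood and a similar test rejects $\model_i$.
\end{theorem}

\begin{proof}
(i) At the limit, $X_1$, $X_2$ and $X_3$ are independent and the Fisher information for $\rho_{12}$ is one. So the log-likelihood ratio between the two sequences converges to $\N(\pm\delta^2/2,\delta^2)$. By the Neyman--Pearson lemma and validity, each of the two powers has $\limsup$ at most $\Phi(\delta-z)$. The two selection events are disjoint, so the sum of the powers is at most one plus the total variation distance. This bound tends to $2\Phi(\delta/2)$. The average power is thus at most $\Pi(0,\delta)$.

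(ii) Argue as in Lemma~\ref{lem:transfer}(a), including the similar tests in the joint limit. We get $\psi_i\le\I_{G_i}$ and $\psi_i\le\psi_i'$, where $\psi'_i$ has size exactly $\alpha$ under every $P_t$. As $U$ is complete and sufficient for $\{P_t\}$, the conditional size of $\psi_i'$ given $U$ is $\alpha$ almost everywhere. Given $U=u$, the test $\psi_i$ therefore has size at most $\alpha$ and vanishes where $|Z+u|\le|u|/\omega$. By \eqref{eq:Lambda}, the conditional likelihood ratio increases with $|Z+u|$. So $\I\{|Z+u|>c(u)\vee(|u|/\omega)\}$ is the most powerful such test, for every $\delta$.
\end{proof}

The same argument shows that $\psi^\ast$ maximizes $b_\psi(\delta)$, for all $\delta$, among tests of size exactly $\alpha$ under every $P_t$.

In the weak-weak regime with $q=1$, the adaptive rule of \citet{gr} compares $|\lambda_n|$ with a threshold tending to $z^2$, and $\pm\lambda_n\Rightarrow\N(\delta^2,4\delta^2)$. Its power and that of interval selection are respectively
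\begin{equation}\label{eq:others}
\Phi\Bigl\{\delta-z-\frac{(\delta-z)^2}{2\delta}\Bigr\}\qquad\text{and}\qquad\Phi\{(\delta-z_{\alpha/2})\wedge z_{\alpha/2}\}-\frac\alpha2.
\end{equation}
The first is strictly below $\Pi(0,\delta)$ except at $\delta=z$. Table~\ref{tab:power} gives some values.

\begin{table}[ht]
\centering
\caption{Asymptotic power in the weak-weak regime, $\alpha=0.05$.}\label{tab:power}
\begin{tabular}{lccccc}
\toprule
$\delta$&0.5&1&2&3&4\\
\midrule
Conditional (optimal)&0.126&0.260&0.639&0.912&0.977\\
Adaptive envelope&0.007&0.197&0.627&0.853&0.952\\
Interval selection&0.047&0.144&0.491&0.826&0.950\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Regret against all valid rules}

One would like to drop the restrictions in Theorem~\ref{thm:optimal}(ii). We show that this is impossible, and determine the order of the unavoidable loss. On each local problem, subtract the power of $\phi$ from the supremum of the power over all valid sequences of rules. The \emph{regret} $\Reg(\phi)$ is the supremum of this difference over all local problems. The competing rule may thus be tailored to the problem, including its value of $\delta$.

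We first record some estimates. Let $\mathcal H(y)$ be the entropy of the two-point law with masses $e^{\pm y}/(2\cosh y)$. It satisfies $0<\mathcal H(y)\lesssim(1+|y|)e^{-2|y|}$.

\begin{lemma}\label{lem:estimates}
Let $A_\delta=\exp(\delta z-\delta^2/2)$. As $z\to\infty$, the following hold uniformly in $\delta\in[z/2,2z]$, $u\in\mathbb R$ and $\rho\in(0,1)$.
\begin{itemize}
\item[\emph{(a)}] $\alpha A_\delta=z^{-1}\varphi(\delta-z)\{1+O(z^{-2})\}$.
\item[\emph{(b)}] $\log\{\ell_\delta(u)/A_\delta\}=z^{-1}(\delta-z)\mathcal H(zu)+O\bigl(z^{-2}\{1+(\delta-z)^2\}\bigr)$.
\item[\emph{(c)}] $\bar P_\delta\bigl(|\log\{\Lambda_\delta/\ell_\delta(U)\}|\le\epsilon\mid U=u\bigr)\lesssim\epsilon\alpha$ for $\epsilon>0$ in any bounded range.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Mills' ratio and $\varphi(z)A_\delta=\varphi(\delta-z)$.

For (b), write $c(u)\mp u=z+d_\pm$, with $d_\pm>0$. Then
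\[
\frac{\ell_\delta(u)}{A_\delta}=\frac{1+e^{-2\delta c(u)}}{e^{-\delta d_+}+e^{-\delta d_-}}.
\]
Uniformly in $d\ge0$,
\[
\frac{\bar\Phi(z+d)}\alpha=\frac{\int_{zd}^\infty e^{-y-y^2/(2z^2)}\dd y}{\int_0^\infty e^{-y-y^2/(2z^2)}\dd y}=e^{-zd}+O(z^{-2}).
\]
By the definition of $c(u)$, we get $e^{-zd_+}+e^{-zd_-}=1+O(z^{-2})$. The ratio of these two terms is exactly $e^{2zu}$. So $e^{-zd_\pm}=\{1+O(z^{-2})\}w_\pm$, where $w_\pm=e^{\pm zu}/(2\cosh zu)$. It follows that
\[
\log\{\ell_\delta(u)/A_\delta\}=-\log\bigl(w_+^{\delta/z}+w_-^{\delta/z}\bigr)+O(z^{-2}).
\]
Expand in the exponent around $\delta/z=1$. The first derivative is $\mathcal H(zu)$, and the second derivative is bounded on $[1/2,2]$, uniformly in $w_\pm$.

For (c), the derivative of $\log\cosh(\delta y)$ exceeds $z/4$ for $y\ge z/2$ and large $z$. The event therefore forces $Z$ to lie within $4\epsilon/z$ of $c(u)-u>z$ or of $-c(u)-u<-z$. Its probability is at most $16\epsilon z^{-1}\varphi(z-4\epsilon/z)\lesssim\epsilon\alpha$.
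\end{proof}

\begin{theorem}\label{thm:regret}
\emph{(i)} For every $\alpha\in(0,1/2)$, every valid sequence of rules has positive regret.

\emph{(ii)} There are absolute constants $C_1,C_2,\alpha_0>0$ such that, for $\alpha\le\alpha_0$,
\[
C_1z_\alpha^{-3}\le\inf_{\phi\ \mathrm{valid}}\Reg(\phi)\le\Reg(\cond)\le C_2z_\alpha^{-3}.
\]

\emph{(iii)} For $q=1$ and small $\alpha$, the adaptive envelope rule and interval selection have regret $\gtrsim z_\alpha^{-1}$.
\end{theorem}

\begin{proof}[Proof of \emph{(i)}]
Fix $\rho>0$ and work in the limit experiment. Let $\sigma$ exchange $Z_0$ and $Z_1$. Averaging over symmetries, we may assume that $\psi_0$ is even and $\psi_1=\psi_0\circ\sigma$. For any $d>0$, the average density of $h=(\pm d,0)$ exceeds that of $h=(0,\pm d)$ on $G_0$, and the reverse holds on $G_1$. So replacing $\psi_0$ by $(\psi_0+\psi_1)\I_{G_0}$ does not lower the power or raise the error. Finding a most powerful rule thus amounts to maximizing $b_\psi(\delta)$ over even tests $\psi\le\I_{G_0}$ with $\bar P_t\psi\le\alpha$ for all $t\ge0$. The maximum is attained by weak compactness.

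Since $\bar P_t(G_0)\to0$ as $t\to\infty$, only a compact range of $t$ matters, and $\psi=0$ is strictly feasible. By the Lagrange multiplier theorem \citep[Section 8.3]{luenberger}, there is a finite measure $\nu_\delta$ such that every maximizer is almost everywhere equal to
\begin{equation}\label{eq:lagrange}
\I_{G_0}\,\I\bigl[\cosh\{\delta(Z+U)\}>L_\delta(U)\bigr],\qquad L_\delta(u)=\int\cosh(tu)\dd\nu_\delta(t),
\end{equation}
and $\nu_\delta$ is carried by $\{t\ge0:\bar P_t\psi=\alpha\}$. By Lemma~\ref{lem:transfer}(b), the maximum is attained by a valid sequence.

Suppose some valid sequence has zero regret. By Lemma~\ref{lem:transfer}(a), one test $\psi$ is then a maximizer for all $\delta$. The function $t\mapsto\bar P_t\psi$ is analytic and tends to zero, so it equals $\alpha$ at finitely many points. Hence the functions $L_\delta$ span a finite-dimensional space.

As $P_0(G_0)=1/2>\alpha$, we have $\psi\ne\I_{G_0}$. So for $u$ in some open interval, $\psi=\I\{|Z+u|>g(u)\}$ with $g$ continuous and $g(u)>|u|/\omega$. On that interval $\cosh\{\delta g(u)\}=L_\delta(u)$ for all $\delta$. The functions $\delta\mapsto\cosh(\delta g)$ are linearly independent for distinct $g>0$. So $g$ takes finitely many values on the interval, and is constant there. Then $L_\delta$ is constant, $\nu_\delta$ is a point mass at zero, and
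\[
\psi=\I_{G_0}\,\I\{|Z+U|>g\},\qquad P_0\psi=\alpha.
\]
Under $P_0$, the variable $\rho(Z+U)=(Z_0-\omega Z_1)/\rho$ is standard normal, so $\rho g\le z_{\alpha/2}$.

Now let $\rho\to0$ and take $h=(0,\sqrt\rho)$. Then $\rho|Z+U|\to\infty$ in probability. Also $Z_0-Z_1<0$ with probability tending to one, and $Z_0+Z_1\Rightarrow\N(0,4)$, so $\Pr(G_0)\to1/2$. The error of $\psi$ tends to $1/2$, which is a contradiction for small $\rho$.
\end{proof}

\begin{proof}[Proof of the upper bound in \emph{(ii)}]
By Theorem~\ref{thm:optimal}(i), only weak-strong problems matter. If $\psi^\ast=1$ outside $G_i$, then $|Z_{1-i}|\ge|Z_i|>z$, and $Z_{1-i}$ is standard normal under $Q_\delta$. So
\begin{equation}\label{eq:tie}
\Pi(\rho,\delta)\ge b_{\psi^\ast}(\delta)-2\alpha.
\end{equation}
By Lemma~\ref{lem:transfer}(a), it suffices to show that $b_\psi(\delta)-b_{\psi^\ast}(\delta)\lesssim z^{-3}$ for every test $\psi$ of level $\alpha$ for $\{P_t\}$.

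If $\delta<z/2$, then $b_\psi(\delta)\le\Phi(\delta-z)\le\bar\Phi(z/2)$. If $\delta>2z$, then $\psi^\ast$ is at least as powerful as the two-sided test, so $b_{\psi^\ast}(\delta)\ge\Phi(2z-z_{\alpha/2})$. In both cases the difference is exponentially small in $z^2$.

Let $\delta\in[z/2,2z]$, and write $\bar\E_\delta$ for expectation under $\bar P_\delta$. As $\bar\E_\delta(\psi-\psi^\ast)\le0$,
\[
b_\psi(\delta)-b_{\psi^\ast}(\delta)\le\bar\E_\delta\bigl[(\psi-\psi^\ast)(\Lambda_\delta-A_\delta)\bigr].
\]
The integrand is positive only when $\Lambda_\delta$ lies between $A_\delta$ and $\ell_\delta(U)$. By Lemma~\ref{lem:estimates}(b), $|\log(\ell_\delta/A_\delta)|\le\epsilon$ for some $\epsilon\lesssim(1+|\delta-z|)/z$. On that event the integrand is $\lesssim\epsilon A_\delta$, and by (c) the event has probability $\lesssim\epsilon\alpha$. By (a), the difference is
\[
\lesssim\epsilon^2\alpha A_\delta\lesssim z^{-3}(1+|\delta-z|)^2\varphi(\delta-z)\lesssim z^{-3}.\qedhere
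\]
\end{proof}

\begin{proof}[Proof of the lower bound in \emph{(ii)}]
We find a value of $\rho$ at which $\psi^\ast$ can be beaten at $\delta=z+1$, but only at a matching cost at $\delta=z-1$.

Let $g(y)=e^{1/2}\cos y-1$. Its expectation under $\N(\mu,1)$ is $\cos\mu-1\le0$. For $\gamma>0$, put
\[
I_\gamma=\int g(y)\,\mathcal H(\gamma y)\,\varphi(y)\,e^{-\gamma^2/2}\cosh(\gamma y)\dd y.
\]
By dominated convergence, $\gamma e^{\gamma^2/2}I_\gamma\to g(0)\varphi(0)\int\mathcal H(y)\cosh y\dd y>0$ as $\gamma\to\infty$. Fix a positive multiple $\gamma$ of $2\pi$ with $I_\gamma>0$. Choose $\rho$ so that $v=\gamma^2/z^2$, and put $Y=zU/\gamma$. Under $P_t$ we have $Y\sim\N(\gamma t/z,1)$. Subscripts $\pm$ refer to $\delta_\pm=z\pm1$.

For any test $\psi$, write its conditional size given $U$ as $\alpha\{1+e(Y)\}$. Put
\[
m_\pm=\bar\E_\pm|e|,\qquad D_\pm=\bar\E_\pm\bigl[|\psi-\psi^\ast|\,|\Lambda_\pm-\ell_\pm|\bigr].
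\]
Then $b_\psi(\delta_\pm)-b_{\psi^\ast}(\delta_\pm)=\alpha\bar\E_\pm(e\,\ell_\pm)-D_\pm$. By Lemma~\ref{lem:estimates}(a) and (b),
\begin{equation}\label{eq:gain}
b_\psi(\delta_\pm)-b_{\psi^\ast}(\delta_\pm)=\frac{\varphi(1)}z\Bigl\{\bar\E_\pm e\pm\frac1z\bar\E_\pm[e\,\mathcal H(\gamma Y)]+O(z^{-2}m_\pm)\Bigr\}-D_\pm.
\end{equation}

\emph{No test gains at both points.} Let $\psi$ have level $\alpha$, so that $\bar\E_\pm e\le0$. The two densities of $Y$ have log-ratio $O\{(1+|y|)/z\}$, and $(1+|y|)\mathcal H(\gamma y)$ is bounded. Hence
\[
\bigl|\bar\E_+[e\,\mathcal H(\gamma Y)]-\bar\E_-[e\,\mathcal H(\gamma Y)]\bigr|\lesssim(m_++m_-)/z.
\]
Also $\bar\E_\pm|\psi-\psi^\ast|\ge\alpha m_\pm$. Restrict the expectation defining $D_\pm$ to the event $|\log(\Lambda_\pm/\ell_\pm)|>\epsilon$, with $\epsilon=z^{-3/2}$. Lemma~\ref{lem:estimates} gives
\[
D_\pm\ge C_3z^{-5/2}m_\pm-C_4z^{-4}
\]
for constants $C_3,C_4>0$. Adding the two cases of \eqref{eq:gain}, we obtain for large $z$
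\begin{equation}\label{eq:sum}
\sum_\pm\{b_\psi(\delta_\pm)-b_{\psi^\ast}(\delta_\pm)\}\le\{O(z^{-3})-C_3z^{-5/2}\}(m_++m_-)+2C_4z^{-4}\le2C_4z^{-4}.
\end{equation}

\emph{Some test gains at $\delta_+$.} For a small constant $\varepsilon>0$, let $\tilde\psi=\I\{|Z+U|>\tilde c(U)\}$, with $\tilde c$ chosen so that $e=\varepsilon g/z$. This test has level $\alpha$. Since $\gamma$ is a multiple of $2\pi$,
\[
\bar\E_+g(Y)=\cos(\gamma/z)-1=O(z^{-2}),\qquad\bar\E_+[g(Y)\mathcal H(\gamma Y)]\to I_\gamma.
\]
The conditional size is at most $2\alpha$, so $\tilde c(u)\ge|u|+z_{2\alpha}$. The normal hazard rate exceeds $z/2$ beyond $z_{2\alpha}$, which gives $|\tilde c-c|\lesssim\varepsilon z^{-2}$. The event $\tilde\psi\ne\psi^\ast$ has probability $\alpha m_+\lesssim\alpha\varepsilon/z$, and on it $|\Lambda_+-\ell_+|\lesssim A_+\varepsilon/z$. So $D_+\lesssim\varepsilon^2z^{-3}$. By \eqref{eq:gain},
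\[
b_{\tilde\psi}(\delta_+)-b_{\psi^\ast}(\delta_+)\ge z^{-3}\{\varphi(1)I_\gamma\varepsilon-O(\varepsilon^2)-o(1)\}\ge C_5z^{-3}
\]
for a fixed small $\varepsilon$, a constant $C_5>0$ and large $z$.

Use $\tilde\psi\,\I_{G_i}$ to test each model $\model_i$. As in \eqref{eq:tie}, the indicator costs at most $4\alpha$. By Lemma~\ref{lem:transfer}(b), some valid sequence therefore has power at least $b_{\psi^\ast}(\delta_+)+C_5z^{-3}-4\alpha$ at $\delta_+$. At $\delta_-$, $\cond$ has power at least $b_{\psi^\ast}(\delta_-)-2\alpha$. By Lemma~\ref{lem:transfer}(a) and \eqref{eq:sum}, every valid sequence satisfies
\[
2\Reg(\phi)\ge C_5z^{-3}-2C_4z^{-4}-6\alpha\gtrsim z^{-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \emph{(iii)}]
Compare \eqref{eq:others} with $\Pi(0,\delta)$. At $\delta=z+1$, the adaptive rule loses $\Phi(1)-\Phi\{1-1/(2z+2)\}$. At $\delta=z$, interval selection loses at least $\frac12-\Phi(z-z_{\alpha/2})$, and $z_{\alpha/2}-z\sim(\log2)/z$.
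\end{proof}

\section{Real data example}

\citet{gr} analyse the occupational data of \citet{blau}, with $n=20{,}700$. There $X_1$ is the father's education, $X_2$ is the child's occupational status in 1962, and $X_3$ is the status of the child's first job. All three are adjusted for the child's education and the father's occupational status. The published correlation matrix gives
\[
r_0=-0.0071,\qquad r_1=-0.0152,\qquad\lambda_n=3.72,\qquad s_0=0.094,\qquad s_1=-0.083.
\]
Both shifts are large compared with $n^{-1/2}$, so both tests are effectively one-sided. We obtain $p_1=0.015$ and $p_0=0.85$. The envelope $p$-value against $\model_1$ is $0.026$, and the two-sided one is $0.029$. The conditional rule selects $\model_0$ at $\alpha=0.02$, where the other two rules report both models. At $\alpha=0.01$ all three report both.

\section{Discussion}

Finite-sample error control and high asymptotic power can be had together in this problem. Each $p$-value in \eqref{eq:p} is valid under its own model, so the assumption that one of the two models holds is needed only for the statements about power.

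Those statements have limits. They are asymptotic in $n$, and they average over the two models and over the sign of the local alternative. The orders in Theorem~\ref{thm:regret}(ii) concern $\alpha\to0$, and we have not computed the constants. The conditional rule also does not beat the envelope rule at every point. For example, as $\rho\to1$ and $\delta\to0$, its power tends to $\alpha-\alpha^2/2$, whereas that of the envelope rule tends to $\alpha$.

We do not know whether Theorem~\ref{thm:exact} holds for $q\ge2$ without the factor $1-r_0^2$ in \eqref{eq:kappa}. Vector-valued $X_1$ and $X_2$, and pairs of conditioning sets that are not nested, also remain open.

\end{document}
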